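\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\hh}{[[h]]}
\newcommand{\obs}{\mathfrak o_{S,\OO_h}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
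\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spf}{Spf}

\title{Quantization of restricted Lagrangian subvarieties\\ via Azumaya algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mundinger found a cohomology class which decides whether some line bundle on a
restricted Lagrangian subvariety in characteristic $p$ can be quantized with a
given $p$-support. We give a short proof of this theorem which needs neither a
local normal form nor formal geometry. Dividing the ideal of the subvariety by
$h$ produces an algebra on the $p$-support. A dimension count shows that this
algebra is Azumaya, and the quantizations are its splitting bundles.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth symplectic variety of dimension $2n$ over a field $k$ of
characteristic $p>2$, and write $X'$ for its Frobenius twist. A
\emph{Frobenius-constant quantization} of $X$, in the sense of Bezrukavnikov and
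Kaledin \cite{bk}, is a quantization $\OO_h$ of $\OO_X$ together with a central
$k\hh$-algebra map $s:\OO_{X'}\hh\to\OO_h$ such that every section $a$ of
$\OO_h$, with image $\bar a$ in $\OO_X$, satisfies
\begin{equation}\label{eq:p-operation}
  a^p = s(\bar a\otimes 1) + h^{p-1}a^{[p]}
\end{equation}
for some section $a^{[p]}$ of $\OO_h$. Modulo $h$, the operation
$a\mapsto a^{[p]}$ is the restricted structure of the Poisson sheaf $\OO_X$. A
smooth Lagrangian subvariety $Y\subseteq X$ is \emph{restricted} if its ideal
$I_Y$ satisfies $I_Y^{[p]}\subseteq I_Y$.

A \emph{quantization} of a line bundle $\cL$ on $Y$ is an $\OO_h$-module $\cL_h$,
flat over $k\hh$ and $h$-adically complete, with $\cL_h/h\cL_h\cong\cL$. Its
\emph{$p$-support} is the closed formal subscheme of $X'\hh$ cut out by its
annihilator. Following Mundinger \cite{mu}, we prescribe the $p$-support. Thus we
fix a deformation $S=\widetilde{Y'}\subseteq X'\hh$ of $Y'$ which is trivial
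modulo $h^p$: a closed formal subscheme, flat over $k\hh$, whose reduction modulo
$h^p$ is the subscheme $Y'[h]/h^p$ of $X'[h]/h^p$.

The zero section of $X=T^*Y$ suggests how to proceed. There one may take for
$\OO_h$ the $h$-differential operators, generated by functions and the operators
$hv$ for $v\in T_Y$. On a quantization of a line bundle, the action of $hv$ is
divisible by $h$. So the usual crystalline differential operators act, and these
form an Azumaya algebra \cite{bmr}. The same division by $h$ makes sense on any
$X$.

\begin{definition}\label{def:B}
Let $\cA=\OO_h\otimes_{\OO_{X'}\hh}\OO_S$, and let $\cI$ be the kernel of the
natural surjection $\cA\to\OO_Y$. Let $\cB$ be the subalgebra of $\cA[h^{-1}]$
generated by $h^{-1}\cI$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\OO_h$ be a Frobenius-constant quantization of $X$, let $Y\subseteq X$ be a
smooth restricted Lagrangian subvariety, and let $S\subseteq X'\hh$ be a
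deformation of $Y'$, trivial modulo $h^p$. Then $\cB$ is an Azumaya algebra on
$S$. Write $\obs=[\cB]\in H^2_{fl}(S,\Gm)$ for its class. Some line bundle on $Y$
has a quantization with $p$-support $S$ if and only if
\[ \obs=1. \]
\end{theorem}

We check in Proposition \ref{prop:same-class} that $[\cB]$ is the class defined
in \cite{mu}, so this is the main theorem \cite[Theorem 1.2]{mu} of that paper.
The proof consists of Propositions \ref{prop:azumaya} and \ref{prop:modules}.

The description by $\cB$ also leads to a direct proof of the companion result
\cite[Theorem 1.3]{mu}, which concerns the Azumaya algebra $\OO_h^\sharp$ on
$X'\hh$ of Bogdanova and Vologodsky \cite{bv}. We give it in \S\ref{ss:bv}; it is
not needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:bv}
If $S=Y'\hh$, then $\obs=[\OO_h^\sharp]|_{S}$. The equality also holds in
$H^2_{fl}(Y',L^+\Gm)$, where $L^+\Gm(R)=R\hh^\times$.
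\end{theorem}

The proof in \cite{mu} is modeled on the work of Baranovsky, Ginzburg, Kaledin
and Pecharich in characteristic zero \cite{bgkp}. It starts from the quantum
Darboux theorem of \cite{bk} and refines it to a flat-local normal form for $Y$.
It then classifies quantizations of the model using the Cartier operator, and
globalizes with torsors over the automorphism group of the model. The
quantization of Lagrangians in \cite{bktv} builds on these results. Our proof of
Theorem \ref{thm:main} uses none of these steps. Its coordinates need only satisfy
the Weyl relations modulo $h\cB$, and linear algebra provides such coordinates
Zariski locally.

Adjoining $h^{-1}\cI$ is not a new idea. Kashiwara and Schapira do so on complex
symplectic manifolds \cite[\S7.1]{ks}. Mundinger does so in the local model, notes
that the result is Azumaya, and uses this to lift automorphisms
\cite[Proposition 3.12]{mu}; that proof is the closest precedent for ours. Our
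contribution is to show that $\cB$ is Azumaya without any local model. For this
we combine two classical arguments: the spanning of a restricted enveloping
algebra by truncated monomials, and the lower bound on the dimension of a module
over the Weyl algebra.

\section{The algebra of a restricted Lagrangian subvariety}

We keep the hypotheses of Theorem \ref{thm:main} throughout, and identify the
topological spaces of $X$ and $X'$.

\subsection{Preliminaries on Azumaya algebras}\label{ss:prelim}

A map between $h$-adically complete sheaves without $h$-torsion which is an
isomorphism modulo $h$ is an isomorphism modulo every $h^m$, hence an isomorphism.
So in a module of this kind over $\OO_{X'}\hh$ or $\OO_S$, a lift of a basis
modulo $h$ is a basis. We refer to this as \emph{lifting a basis}. For example,
$\OO_X$ is locally free of rank $p^{2n}$ over $\OO_{X'}$. Therefore $\OO_h$ is
locally free of that rank over $\OO_{X'}\hh$, and so is $\cA$ over $\OO_S$. In
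particular $\cA$ has no $h$-torsion, and $\cA\subseteq\cB$ because $h\in\cI$.

The flat site of $S$ consists of $h$-adic formal schemes over $S$ which are flat
modulo each power of $h$. One may use fppf or fpqc coverings in what follows.

An $\OO_S$-algebra $\cC$, locally free of rank $d^2$, is \emph{Azumaya} if its
geometric fibers are matrix algebras. A \emph{splitting bundle} is a left
$\cC$-module $\cM$ which is locally free of rank $d$ over $\OO_S$. The map
$\cC\to\End_{\OO_S}(\cM)$ is then an isomorphism, since it is so on geometric
fibers. We use the standard fact that $\cC$ has a class
$[\cC]\in H^2_{fl}(S,\Gm)$, multiplicative under tensor products, with
\begin{equation}\label{eq:split}
  [\cC]=1 \iff \cC \text{ has a splitting bundle};
\end{equation}
see \cite[V.4]{giraud} or \cite[IV.2]{milne}.

The usual proof applies to the formal scheme $S$. On an affine open $\Spf R$,
every maximal ideal of $R$ contains $h$, so $\cC$ is given by an Azumaya
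$R$-algebra. This becomes a matrix algebra over an \'etale cover of $R$, hence
over the $h$-adic completion of that cover. Thus $\Isom(\Mat_d,\cC)$ is a
$PGL_d$-torsor, and $[\cC]$ is defined as the obstruction to lifting it to $GL_d$.
By flat descent modulo each power of $h$, a lift is a vector bundle $\cM$ on $S$
with $\cC\cong\End(\cM)$.

\subsection{The Azumaya property}

\begin{lemma}\label{lem:lie}
The $\cA$-bimodule $\cF=h^{-1}\cI$ satisfies
\[
  [\cF,\cA]\subseteq\cA,\qquad [\cF,\cF]\subseteq\cF,\qquad
  \xi^p\in\cF \ \text{ for all } \xi\in\cF .
\]
\end{lemma}

\begin{proof}
The first inclusion holds because $\cA/h\cA$ is commutative. Since $Y$ is
Lagrangian, $\{I_Y,I_Y\}\subseteq I_Y$. Hence $[\cI,\cI]\subseteq h\cI$, which is
the second inclusion.

For the last claim, lift $h\xi$ locally to $a\in\OO_h$, so that $\bar a\in I_Y$,
and consider the image of \eqref{eq:p-operation} in $\cA$. The image of $a^{[p]}$
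lies in $\cI$ because $Y$ is restricted. The function $\bar a\otimes1$ vanishes
on $Y'$, and $S$ is trivial modulo $h^p$, so its image lies in $h^p\OO_S$. Thus
$h^p\xi^p\in h^p\OO_S+h^{p-1}\cI= h^p\cF$.
\end{proof}

We now choose coordinates near a point of $Y$. Let $\bar x_1,\dots,\bar x_n$ be
\'etale coordinates on $Y$, and put $\Lambda=\{0,\dots,p-1\}^n$. The monomials
$\bar x^\alpha$ with $\alpha\in\Lambda$ are a basis of $\OO_Y$ over $\OO_{Y'}$.
As $Y$ is Lagrangian, $f\mapsto\{f,-\}|_Y$ is an isomorphism $I_Y/I_Y^2\to T_Y$.
So $I_Y$ has local generators $\bar y_1,\dots,\bar y_n$ with
$\{\bar y_i,-\}|_Y=\partial/\partial\bar x_i$. Lift the $\bar x_i$ and $\bar y_i$
to $\OO_h$ in any way, let $x_i,y_i$ be the images in $\cA$, and put
$\xi_i=h^{-1}y_i$. Then
\begin{equation}\label{eq:coords}
  \cF=\cA+\sum_i\cA\xi_i,\qquad
  \cA=\cI+\sum_{\alpha\in\Lambda}\OO_S\,x^\alpha,\qquad
  [\xi_i,x_j]\in\delta_{ij}+\cI .
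\end{equation}
Monomials are always ordered, so that
$\xi^\beta=\xi_1^{\beta_1}\cdots\xi_n^{\beta_n}$.

\begin{proposition}\label{prop:azumaya}
The monomials $x^\alpha\xi^\beta$ with $\alpha,\beta\in\Lambda$ are a local basis
of $\cB$ over $\OO_S$, and $\cB$ is an Azumaya algebra of rank $p^{2n}$.
\end{proposition}

\begin{proof}
\emph{Spanning.} Filter $\cB$ by the powers
$\cA=\cF^0\subseteq\cF^1\subseteq\cF^2\subseteq\cdots$. For $m\geq1$, the quotient
$\cF^m/\cF^{m-1}$ is spanned by products $a_1\xi_{i_1}\cdots a_m\xi_{i_m}$ with
$a_j\in\cA$. In this quotient, the three parts of Lemma \ref{lem:lie} allow us in
turn to move the $a_j$ to the left, to put the $\xi_i$ in order, and to discard
any product containing some $\xi_i^p$. By induction on $m$,
\[ \cB=\sum_{\beta\in\Lambda}\cA\,\xi^\beta . \]
In particular $\cB$ is finitely generated over $\OO_S$. Since
$\cI\subseteq h\cB$, \eqref{eq:coords} shows that the $x^\alpha\xi^\beta$ span
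$\cB/h\cB$. By Nakayama's lemma they span each stalk of $\cB$.

\emph{Independence.} These $p^{2n}$ monomials therefore span
$\cB[h^{-1}]=\cA[h^{-1}]$, which is locally free of rank $p^{2n}$ over
$\OO_S[h^{-1}]$. So they are linearly independent over $\OO_S[h^{-1}]$, and hence
over its subring $\OO_S$.

\emph{Fibers.} Let $B$ be the fiber of $\cB$ at a point of $Y'$ with values in an
algebraically closed field $K$. Then $\dim_K B=p^{2n}$. Both $h$ and $\cI$ map to
zero in $B$, so there
\[ [x_i,x_j]=0,\qquad [\xi_i,x_j]=\delta_{ij}. \]
Let $V$ be a simple $B$-module. The commuting operators $x_j$ have a common
eigenvector $v\neq0$ in $V$, say $x_jv=\lambda_jv$. The Leibniz rule gives
\[ (x_j-\lambda_j)\,\xi^\beta v=-\beta_j\,\xi^{\beta-e_j}v, \]
where $e_j$ is the $j$th unit vector; the $\xi_i$ need not commute for this.
Suppose that $\sum_{\beta\in\Lambda}c_\beta\xi^\beta v=0$ is a nontrivial
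relation, and choose $\gamma$ with $c_\gamma\neq0$ and $|\gamma|$ maximal.
Applying $\prod_j(x_j-\lambda_j)^{\gamma_j}$ leaves
$\pm\gamma_1!\cdots\gamma_n!\,c_\gamma v=0$, which is impossible as all
$\gamma_j<p$. Hence $\dim V\geq p^n$. By Burnside's theorem $B\to\End_K(V)$ is
onto. Since $\dim B=p^{2n}$, it is an isomorphism.
\end{proof}

\section{The obstruction as a Brauer class}

\subsection{Splitting bundles and quantization}

\begin{proposition}\label{prop:modules}
Restriction along $\OO_h\to\cB$ identifies splitting bundles of $\cB$ with
quantizations of line bundles on $Y$ whose $p$-support is $S$.
\end{proposition}

\begin{proof}
Let $\cL_h$ be a quantization of $\cL$ with $p$-support $S$. It is then an
$\cA$-module. Lifting a local basis of $\cL$ over $\OO_{Y'}$ shows that $\cL_h$ is
locally free of rank $p^n$ over $\OO_S$. Since $\cI$ annihilates $\cL$, we have
$\cI\cL_h\subseteq h\cL_h$. So $\cL_h\subseteq\cL_h[h^{-1}]$ is stable under
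$h^{-1}\cI$, and the action of $\cA$ extends uniquely to $\cB$. This makes $\cL_h$
a splitting bundle.

Conversely, let $\cM$ be a splitting bundle. As a vector bundle of positive rank
on $S$, it is flat and complete over $k\hh$ and has $p$-support $S$. Since
$\cI\subseteq h\cB$, both $\cM/h\cM$ and $\cB/h\cB$ are left modules over
$\cA/\cI=\OO_Y$. The isomorphism $\cB\cong\End(\cM)$ gives local isomorphisms of
$\OO_Y$-modules
\[ \cB/h\cB\cong(\cM/h\cM)^{\oplus p^n}. \]
By Proposition \ref{prop:azumaya}, the left side is free over $\OO_Y$ on the $p^n$
monomials $\xi^\beta$. Hence $\cM/h\cM$ is locally free of rank one on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The algebra $\cB$ is Azumaya by Proposition \ref{prop:azumaya}. By Proposition
\ref{prop:modules}, the desired quantization exists exactly when $\cB$ has a
splitting bundle. By \eqref{eq:split}, this means that $[\cB]=1$.
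\end{proof}

\begin{remark}
It follows that quantizations with $p$-support $S$ always exist \'etale locally on
$S$. Moreover $\obs$ is killed by $p^n$, being the class of an Azumaya algebra of
degree $p^n$.
\end{remark}

\subsection{Comparison to the class of Mundinger}

We recall how the obstruction is defined in \cite[Definition 3.13]{mu}. Let
$M_h=k\hh[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p)$. The reduced Weyl algebra $A_h$ is
the subalgebra of $\End_{k\hh}(M_h)$ generated by the $t_i$ and the
$h\partial_{t_i}$, and $J$ is its ideal
$(h,h\partial_{t_1},\dots,h\partial_{t_n})$. Let $\mathbf G_J$ be the group of
restricted automorphisms of $A_h$ preserving $J$. Let $\cP_J$ be the
$\mathbf G_J$-torsor on $S$ of local restricted isomorphisms from $(A_h,J)$ to
$(\cA,\cI)$. The class of \cite{mu} is the obstruction to lifting $\cP_J$ along
the central extension
\begin{equation}\label{eq:extension}
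  1\to\Gm\to\Aut(A_h,M_h)\to\mathbf G_J\to1
\end{equation}
of sheaves on the flat site of $S$. The middle term consists of the pairs $(g,u)$
in $\mathbf G_J\times GL(M_h)$ with $u(am)=g(a)u(m)$.

That definition presupposes that $\cP_J$ is a torsor, which is the role of the
normal form in \cite{mu}. The definition of $[\cB]$ and the proof above do not
involve $\cP_J$. It appears here only so that we can match the two definitions.

\begin{proposition}\label{prop:same-class}
The obstruction to lifting $\cP_J$ along \eqref{eq:extension} equals $[\cB]$.
\end{proposition}

\begin{proof}
Let $U\to S$ be flat. The pullback $\cB_U$ is locally free, so it has no
$h$-torsion. It is therefore the subalgebra of $\cA_U[h^{-1}]$ generated by
$h^{-1}\cI\cA_U$. The same construction applied to $(A_h,J)$ yields the algebra
generated by the $t_i$ and $\partial_{t_i}$, which is $\End(M_h)\otimes\OO_U$.
An isomorphism of algebras matching the ideals extends uniquely to these
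subalgebras. We obtain a homomorphism $\mathbf G_J\to PGL(M_h)$ and an
equivariant map
\[ \cP_J\to\Isom(\End(M_h)\otimes\OO_S,\cB). \]
So the $PGL(M_h)$-torsor of $\cB$ is induced from $\cP_J$. If
$(g,u)\in\Aut(A_h,M_h)$, then $g$ is conjugation by $u$. Hence $(g,u)\mapsto u$
maps \eqref{eq:extension} to the extension
$1\to\Gm\to GL(M_h)\to PGL(M_h)\to1$, and is the identity on $\Gm$. The claim
follows from the naturality of the obstruction class.
\end{proof}

\subsection{Comparison to the class of Bogdanova and Vologodsky}\label{ss:bv}

Now let $S=Y'\hh$. The restricted structure on $X$ is given by a section $[\eta]$
of $\Omega^1_X/d\OO_X$ whose differential is the symplectic form. For a local
representative $\eta$ and a function $f$ with Hamiltonian vector field $H_f$,
\begin{equation}\label{eq:eta}
  \pm f^{[p]}=H_f^{p-1}\bigl(\eta(H_f)\bigr)-\eta\bigl(H_f^{[p]}\bigr),
\end{equation}
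with a sign depending on conventions \cite[Theorem 1.12]{bk}.

Let $D_X$ be the sheaf of crystalline differential operators, and let
$D_{X,h}\subseteq D_X[h]$ be generated by $h$, $\OO_X$ and $hT_X$. For a local
representative $\eta$, impose on $D_{X,h}$ the relations
\[ (hv)^p-h^{p-1}(hv^{[p]})=\eta(v)^p,\qquad v\in T_X, \]
and complete $h$-adically. The algebras attached to $\eta_1$ and $\eta_2$ are
glued by fixing functions and sending $hv$ to $hv+(\eta_1-\eta_2)(v)$. The result
is an $\OO_{X'}\hh$-algebra $\cD$, locally free of rank $p^{4n}$
\cite[\S1.5]{bv}. The algebra $\OO_h^\sharp$ of \cite[Theorem 1(i)]{bv} is an
Azumaya algebra on $X'\hh$ with an isomorphism of $\OO_{X'}\hh[h^{-1}]$-algebras
\begin{equation}\label{eq:sharp}
  \OO_h^\sharp[h^{-1}]\cong(\OO_h\otimes_{\OO_{X'}\hh}\cD^{op})[h^{-1}].
\end{equation}
We prove Theorem \ref{thm:bv} for any Azumaya algebra with this property. The
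first lemma adapts the argument of Auslander and Goldman for the injectivity of
the Brauer group of a regular domain into that of its fraction field \cite{ag}.

\begin{lemma}\label{lem:reflexive}
Let $\cC$ be an Azumaya algebra of rank $d^2$ on $S$, and let $\cM$ be a vector
bundle of rank $d$. If $\cC[h^{-1}]$ acts on $\cM[h^{-1}]$, extending the action
of $\OO_S$, then $\cC$ has a splitting bundle.
\end{lemma}

\begin{proof}
The $\cC$-submodule $\cC\cM\subseteq\cM[h^{-1}]$ is locally finitely generated and
locally lies between $\cM$ and some $h^{-m}\cM$. So it is coherent of generic rank
$d$. Its double dual $\cN$ over $\OO_S$ is a reflexive $\cC$-module, and it
suffices to show that $\cN$ is locally free. Let $\Spf R$ be an affine open. The
ring $R$ is regular, because $R/h$ is regular and $h$ is a nonzerodivisor in the
Jacobson radical. Over an \'etale cover $R_1$ of $R$ on which $\cC$ becomes
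$\Mat_d(R_1)$, the module $\cN$ becomes $P^{\oplus d}$, with $P$ reflexive of rank
one. As $R_1$ is regular, hence locally factorial, $P$ is invertible.
\end{proof}

\begin{lemma}\label{lem:direct-image}
There is a right $\cD|_S$-module $\cE$ which is locally free of rank $p^{2n}$ over
$\OO_S$.
\end{lemma}

\begin{proof}
We imitate the direct image of the right $D_Y$-module $K_Y=\Omega^n_Y$.

First, $\eta$ can locally be chosen with zero pullback to $Y$. Indeed, the pullback
is closed. By the Cartier isomorphism \cite[Theorem 7.2]{katz} it has the local
form $dg+\sum_i c_i\bar x_i^{p-1}d\bar x_i$ with $c_i\in\OO_{Y'}$. Restricting
\eqref{eq:eta} to $Y$ with $f=\bar y_i$ gives $c_i=\pm\bar y_i^{[p]}|_Y=0$. We may
thus extend $g$ to $X$ and subtract $dg$ from $\eta$.

Use only such representatives, and put $\cT=\cD/I_Y\cD$. Left multiplication by
functions, and by $hv$ for $v$ tangent to $Y$, makes $\cT$ a left $D_{Y,h}$-module.
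This structure does not depend on $\eta$, since $(\eta_1-\eta_2)(v)\in I_Y$ for
such $v$. So we have a globally defined right $\cD|_S$-module
\[ \cE=K_Y[h]\otimes_{D_{Y,h}}\cT . \]

To find its rank, take \'etale coordinates $z_1,\dots,z_n,w_1,\dots,w_n$ on $X$
with $Y=\{w=0\}$. Trivializing $K_Y$ by $dz_1\wedge\dots\wedge dz_n$ gives
$\cE\cong\cT/\sum_i(h\partial_{z_i})\cT$. The sheaf $\cT$ is free over $\OO_Y\hh$
on the $(h\partial_z)^\alpha(h\partial_w)^\gamma$ with $\alpha,\gamma\in\Lambda$.
By lifting a basis, it is free over $\OO_S$ on
\[ (h\partial_z)^\alpha z^\beta(h\partial_w)^\gamma,\qquad
   \alpha,\beta,\gamma\in\Lambda. \]
Left multiplication by $h\partial_{z_i}$ raises $\alpha_i$ by one if
$\alpha_i<p-1$. It gives zero if $\alpha_i=p-1$, because
$(h\partial_{z_i})^p=\eta(\partial_{z_i})^p\in I_Y$. Hence $\cE$ is free on the
$p^{2n}$ monomials with $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bv}]
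Take tensor products over $\OO_S$, and let $\cC=\OO_h^\sharp|_S\otimes\cB^{op}$.
By \eqref{eq:sharp} and the equality $\cA[h^{-1}]=\cB[h^{-1}]$,
\[ \cC[h^{-1}]\cong(\cB\otimes\cB^{op}\otimes\cD^{op}|_S)[h^{-1}]. \]
So $\cC$ is an Azumaya algebra of rank $p^{8n}$, and $\cC[h^{-1}]$ acts on
$(\cB\otimes\cE)[h^{-1}]$, with $\cE$ as in Lemma \ref{lem:direct-image}. The
bundle $\cB\otimes\cE$ has rank $p^{4n}$. By Lemma \ref{lem:reflexive}, $\cC$ has a
splitting bundle, and so $[\cB]=[\OO_h^\sharp]|_S$.

Finally, an Azumaya algebra on $Y'\hh$ becomes a matrix algebra on $U\hh$ for some
\'etale cover $U\to Y'$, and this defines its class with coefficients in $L^+\Gm$.
The splitting bundle of $\cC$ trivializes that class as well, which gives the
equality in $H^2_{fl}(Y',L^+\Gm)$.
\end{proof}

\begin{thebibliography}{BGKP16}

\bibitem[AG60]{ag}
M.~Auslander and O.~Goldman, \emph{The Brauer group of a commutative ring},
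Trans. Amer. Math. Soc. 97 (1960), 367--409.

\bibitem[BGKP16]{bgkp}
V.~Baranovsky, V.~Ginzburg, D.~Kaledin and J.~Pecharich, \emph{Quantization of
line bundles on Lagrangian subvarieties}, Selecta Math. (N.S.) 22 (2016), 1--25.

\bibitem[BK08]{bk}
R.~Bezrukavnikov and D.~Kaledin, \emph{Fedosov quantization in positive
characteristic}, J. Amer. Math. Soc. 21 (2008), 409--438.

\bibitem[BKTV22]{bktv}
E.~Bogdanova, D.~Kubrak, R.~Travkin and V.~Vologodsky, \emph{The canonical twistor
quantization of symplectic varieties in characteristic $p$}, arXiv:2211.17261.

\bibitem[BMR08]{bmr}
R.~Bezrukavnikov, I.~Mirkovi\'c and D.~Rumynin, \emph{Localization of modules for
a semisimple Lie algebra in prime characteristic}, Ann. of Math. (2) 167 (2008),
945--991.

\bibitem[BV24]{bv}
E.~Bogdanova and V.~Vologodsky, \emph{On the Bezrukavnikov--Kaledin quantization
of symplectic varieties in characteristic $p$}, Compos. Math. 160 (2024);
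arXiv:2011.08259.

\bibitem[Gir71]{giraud}
J.~Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem[Kat70]{katz}
N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a
result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[KS12]{ks}
M.~Kashiwara and P.~Schapira, \emph{Deformation quantization modules},
Ast\'erisque 345 (2012); arXiv:1003.3304.

\bibitem[Mil80]{milne}
J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Mun22]{mu}
J.~Mundinger, \emph{Quantization of restricted Lagrangian subvarieties in positive
characteristic}, arXiv:2106.09912, version dated October 15, 2022.

\end{thebibliography}

\end{document}
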